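# Proper actions on Hilbert space without invariant metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A problem going back to Palais (1961) asks whether every metrizable proper $G$-space has a compatible invariant metric. A related conjecture, arising in work of Hájek and Abels, says that the orbit space of a paracompact proper $G$-space is paracompact. We disprove both statements, in ZFC, for every noncompact locally compact group $G$. Each such group acts properly on a Hilbert space so that no continuous metric is invariant and the orbit space is not normal. We determine exactly the groups and weights for which counterexamples exist. The transfer to Hilbert space uses the Hartman–Mycielski space of step functions with its integral metric, which Banakh and Bessaga used to extend metrics.

## 1. Introduction

Groups are locally compact and Hausdorff. A *$G$-space* is a Tychonoff space with a jointly continuous action of $G$. For subsets $U,V$ of a $G$-space put
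$$\langle U,V\rangle=\{g\in G: gU\cap V\neq\emptyset\}.$$
The sets $U,V$ are *thin relative to each other* if $\langle U,V\rangle$ is relatively compact. A set $U$ is *small* if every point has a neighbourhood thin relative to $U$. The action is *proper*, in the sense of Palais [P], if every point has a small neighbourhood. The orbit space of a proper action is Tychonoff [P].

A metric on $X$ is *compatible* if it induces the topology of $X$. A pseudometric is *continuous* if it is continuous on $X\times X$.

We consider the following statements, which are Conjectures 1 and 2 in [An].

**Conjecture 1** (see [H, Ab]). *The orbit space of a paracompact proper $G$-space is paracompact.*

**Conjecture 2** (see [P]). *Every metrizable proper $G$-space has a compatible invariant metric.*

Antonyan [An] calls the first a "major open problem" and notes that it is open even for metrizable spaces.

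### Previous results

- Palais [P] proved Conjecture 2 for Lie groups acting on separable spaces.
- Koszul [K] proved it for locally compact $X$, assuming that $X/G$ is paracompact. Abels, Manoussos and Noskov [AMN] obtained an invariant metric with compact closed balls when $X$ is locally compact and $\sigma$-compact.
- Antonyan and de Neymet [AN] proved that a metrizable proper $G$-space has a compatible invariant metric if and only if its orbit space is paracompact. They also proved Conjecture 2 for separable $G$ and locally separable $X$.
- Antonyan [An] proved Conjecture 1 when $X$ is a topological group and $G$ is a subgroup acting by translations.
- Ben Yaacov and Melleray [BM] and Ancel [Anc] gave isometrization criteria for general groups of homeomorphisms. These assume, respectively, that $X$ is separable and that $X/G$ is paracompact.

To my knowledge, neither conjecture had been decided for any noncompact group.

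### New results

**Theorem A.** *Let $G$ be a noncompact locally compact group. Let $\kappa$ be an uncountable cardinal such that $G$ is a union of at most $\kappa$ compact sets. There is a proper action of $G$ by homeomorphisms on the Hilbert space $E=\ell_2(\kappa)$ with the following properties.*

1. *No continuous metric on $E$ is invariant.*
2. *The orbit space $E/G$ is not normal, and hence not paracompact.*
3. *If $G$ acts by isometries on a metric space $M$ and there is a continuous equivariant map $E\to M$, then some point of $M$ has an open noncompact stabilizer. If $G$ is $\sigma$-compact, then $M$ has a fixed point.*

*If $G$ is metrizable, the action can be chosen free.*

Thus both conjectures fail for every noncompact group. For $\mathbb Z$, $\mathbb R$ and all other noncompact $\sigma$-compact groups they fail on $\ell_2(\aleph_1)$. The restrictions on $\kappa$ are necessary, and we obtain a complete classification.

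**Corollary B.** *Let $\kappa$ be an infinite cardinal, and let $G$ be a locally compact group that acts properly on some nonempty space of weight at most $\kappa$. The following are equivalent.*

1. *Every metrizable proper $G$-space of weight at most $\kappa$ has a compatible invariant metric.*
2. *Every such $G$-space has a paracompact orbit space.*
3. *Every proper action of $G$ on $\ell_2(\kappa)$ preserves some continuous metric.*
4. *$G$ is compact or $\kappa=\aleph_0$.*

A second construction shows that the paracompactness hypothesis in Koszul's theorem cannot be dropped. Nor can the separability of $G$ in the theorem of Antonyan and de Neymet.

**Theorem C.** *Every metrizable locally compact group that is not $\sigma$-compact acts freely and properly on a locally compact metrizable space whose orbit space is not paracompact.*

Together with [AN], this shows that for a metrizable group $G$ the conjectures hold for all locally compact metrizable proper $G$-spaces exactly when $G$ is $\sigma$-compact.

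### Method

Banakh and Bessaga [BB] extend a metric $d$ by mapping points to step functions, in the space of Hartman and Mycielski [HM], and using the integral $\int_0^1 d(f(t),f'(t))\,dt$. To separate points, their step functions take values in a discrete set of labels on an initial interval. The length of this interval tends to zero near a given closed set, so all labels fade out there continuously.

Our basic example has a similar feature. In Section 3 we take uncountably many labelled copies of the group and let the labels fade at infinity. We then join pairs of copies by constraints of finite but unbounded length. Finiteness makes the action proper, and unboundedness rules out invariant metrics. In Section 2 we show that the integral construction preserves properness, which lets us transfer the example to Hilbert space.

The counting argument in Section 3 is of the kind familiar from non-normal Moore spaces such as Heath's [He].

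## 2. Step functions and proper actions

Let $(Z,d)$ be a metric space with $d\le1$, and let $\lambda$ be Lebesgue measure. Let $L(Z)$ be the space of measurable maps $[0,1)\to Z$ with separable range, modulo equality almost everywhere, with the metric
$$\hat d(f,f')=\int_0^1 d(f(t),f'(t))\,dt .$$
Its topology is that of convergence in measure. The step functions form the Hartman–Mycielski space $\mathsf{HM}(Z)\subset L(Z)$.

The constant functions form a closed isometric copy of $Z$. Step functions with rational breakpoints and values in a given dense subset of $Z$ are dense in $L(Z)$. Hence $L(Z)$ has the same weight as $Z$ when $Z$ is infinite.

We use the following theorem, due to Bessaga and Pełczyński [BP] for separable $Z$ and to Niemiec [N] in general.

**Theorem 2.1** ([BP, N]). *If $Z$ is completely metrizable and has more than one point, then $L(Z)$ is homeomorphic to an infinite-dimensional Hilbert space.*

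If $Z$ is a $G$-space, let $G$ act on $L(Z)$ by $(gf)(t)=g\,f(t)$. We do not assume that $d$ is invariant.

**Proposition 2.2.** *The action on $L(Z)$ is continuous. It is free if the action on $Z$ is free, and proper if the action on $Z$ is proper.*

*Proof.* **Continuity.** Fix $g_0\in G$, $f\in L(Z)$ and $\varepsilon>0$. For each $z\in Z$ choose $r_z>0$ and a neighbourhood $O_z$ of $g_0$ such that $O_z\cdot B(z,2r_z)$ has diameter less than $\varepsilon$.

The range of $f$ is Lindelöf. So there are $z_1,\dots,z_k$ such that $f(t)\in\bigcup_i B(z_i,r_{z_i})$ outside a set of measure less than $\varepsilon$. Put $r=\min_i r_{z_i}$ and $O=\bigcap_i O_{z_i}$.

Suppose $\hat d(f,f')<r\varepsilon$. Then $d(f(t),f'(t))<r$ outside a set of measure less than $\varepsilon$. So, outside a set of measure less than $2\varepsilon$, the points $f(t)$ and $f'(t)$ lie in a common ball $B(z_i,2r_{z_i})$. Hence $\hat d(gf',g_0f)<3\varepsilon$ for all $g\in O$.

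**Freeness.** If $gf=f$, then $g$ fixes $f(t)$ for almost every $t$.

**Properness.** For open $U\subset Z$ put
$$U^\sharp=\{f\in L(Z):\lambda(f^{-1}(U))>1/2\}.$$
This set is open. Indeed, if $f\in U^\sharp$, then for some $r>0$ the set $\{t:B(f(t),r)\subset U\}$ has measure greater than $1/2+r$. Every $f'$ with $\hat d(f,f')<r^2$ then lies in $U^\sharp$.

Two subsets of $[0,1)$ of measure greater than $1/2$ intersect. So if $f\in U^\sharp$ and $gf\in V^\sharp$, some $t$ satisfies $f(t)\in U$ and $gf(t)\in V$. Thus
$$\langle U^\sharp,V^\sharp\rangle\subset\langle U,V\rangle. \tag{1}$$

Given $f$, cover its range by countably many small open sets. Some finite union $U$ of them satisfies $f\in U^\sharp$, and a finite union of small sets is small.

Given any $f'$, cover its range by countably many open sets thin relative to $U$. Some finite union $V$ of them satisfies $f'\in V^\sharp$, and $V$ is thin relative to $U$. By (1), $V^\sharp$ is thin relative to $U^\sharp$. So $U^\sharp$ is a small neighbourhood of $f$. ∎

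We also need induction from an open subgroup $H\le G$. For an $H$-space $Y$, the $G$-space $G\times_HY$ is the topological sum of the translates $gY$, one for each coset $gH$. Its orbit space is $Y/H$.

**Lemma 2.3.** *If $H$ acts freely, respectively properly, on $Y$, then so does $G$ on $G\times_HY$.*

*Proof.* We have $gY\cap Y=\emptyset$ for $g\notin H$, which gives freeness. It also gives $\langle U,gV\rangle_G=g\langle U,V\rangle_H$ for $U,V\subset Y$ and $g\in G$. So small subsets of $Y$ remain small in $G\times_HY$, and so do their translates. ∎

## 3. The basic example

In this section $\Gamma$ is a noncompact, second countable, locally compact group with identity $1$. Fix the following data:

- a compatible metric $\delta\le1$ on $\Gamma$;
- a continuous function $w:\Gamma\to(0,1]$ vanishing at infinity;
- compact sets $C_1\subset C_2\subset\cdots$ such that every compact subset of $\Gamma$ lies in some $C_n$;
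- for each countable ordinal $\beta$, an injection $r_\beta:\{\alpha:\alpha<\beta\}\to\{1,2,\dots\}$.

### 3.1. Labels that fade at infinity

Let $Z=(\omega_1\times\Gamma)\sqcup\{*\}$. We call $\Gamma_\alpha=\{\alpha\}\times\Gamma$ the *sheet* with label $\alpha$. Define a metric $d$ on $Z$ by $d((\alpha,u),(\alpha,u'))=\delta(u,u')$, with all other distances between distinct points equal to $1$. Put $w(\alpha,u)=w(u)$ and $w(*)=0$.

To $z\in Z$ associate the step function $s_z\in\mathsf{HM}(Z)$ given by
$$s_z(t)=\begin{cases}z,&0\le t<w(z),\\ *,&w(z)\le t<1.\end{cases}$$
The map $z\mapsto s_z$ is injective, so
$$\rho(z,z')=\hat d(s_z,s_{z'})=\min\{w(z),w(z')\}\,d(z,z')+|w(z)-w(z')| \tag{2}$$
is a metric on $Z$. Let $W$ be the metric space $(Z,\rho)$. Let $\Gamma$ act on $W$ by $g(\alpha,u)=(\alpha,gu)$ and $g*=*$.

**Lemma 3.1.**

1. *Each sheet is open in $W$ and carries the topology of $\Gamma$.*
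2. *The sets $N(C)=\{*\}\cup(\omega_1\times(\Gamma\setminus C))$, with $C\subset\Gamma$ compact, form a neighbourhood base at $*$.*
3. *$W$ is complete, and the action is continuous.*

*Proof.* By (2), the open ball of radius $w(z)$ about $z\ne *$ lies in the sheet of $z$. On a sheet, $\rho$ and $\delta$ have the same convergent sequences, because $w$ is continuous and positive. This proves the first assertion.

The open $\varepsilon$-ball about $*$ is $N(\{w\ge\varepsilon\})$. The sets $\{w\ge\varepsilon\}\subset\Gamma$ are compact, and every compact set lies in one of them. This proves the second assertion.

If $(z_n)$ is Cauchy, then $w(z_n)$ converges to some $c\ge0$, by (2). If $c=0$, then $z_n\to *$. If $c>0$, the sequence eventually lies in the compact subset $\{w\ge c/2\}$ of a single sheet, so it converges.

Continuity of the action is clear on the sheets. Continuity at $(g,*)$ follows from $O\cdot N(O^{-1}C)\subset N(C)$, where $O$ is a compact neighbourhood of $g$. ∎

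### 3.2. The space $X$

For $\alpha,\beta<\omega_1$ and $u,v\in\Gamma$ define points of $W\times W$ by
$$a_\alpha(u)=((\alpha,u),*),\qquad b_\beta(v)=(*,(\beta,v)),\qquad p_{\alpha\beta}(u,v)=((\alpha,u),(\beta,v)).$$
Let $X\subset W\times W$ consist of all $a_\alpha(u)$, all $b_\beta(v)$, and those $p_{\alpha\beta}(u,v)$ for which
$$\alpha<\beta\quad\text{and}\quad u^{-1}v\in C_{r_\beta(\alpha)}. \tag{3}$$
The diagonal action of $\Gamma$ preserves $X$ and is free on $X$.

**Lemma 3.2.** *$X$ is a completely metrizable proper $\Gamma$-space of weight $\aleph_1$.*

*Proof.* The complement of $X\cup\{(*,*)\}$ in $W\times W$ is a union of open subsets of the open sets $\Gamma_\alpha\times\Gamma_\beta$. So $X\cup\{(*,*)\}$ is complete, and its open subset $X$ is completely metrizable. The weight of $X$ is at most that of $W$, which is $\aleph_1$. The points $a_\alpha(1)$ form an uncountable discrete subspace, so the weight is exactly $\aleph_1$.

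For relatively compact open $O\subset\Gamma$ put
$$U(\alpha,O)=X\cap\big((\{\alpha\}\times O)\times W\big),\qquad V(\beta,O)=X\cap\big(W\times(\{\beta\}\times O)\big).$$
These open sets cover $X$. To prove properness it suffices to show that any two of them, distinct or not, are thin relative to each other.

Both $\langle U(\alpha,O),U(\alpha',O')\rangle$ and $\langle V(\beta,O),V(\beta',O')\rangle$ lie in $O'O^{-1}$.

Now suppose $x\in U(\alpha,O)$ and $gx\in V(\beta,O')$. The action preserves labels, so $x=p_{\alpha\beta}(u,v)$ with $u\in O$ and $gv\in O'$. By (3), $\alpha<\beta$ and $v\in OC_{r_\beta(\alpha)}$. Therefore
$$g\in O'\,C_{r_\beta(\alpha)}^{-1}\,O^{-1},$$
a relatively compact set that does not depend on $x$. The remaining case follows from $\langle V,U\rangle=\langle U,V\rangle^{-1}$. ∎

For $S\subset\omega_1$ put
$$A_S=\{a_\alpha(u):\alpha\in S,\ u\in\Gamma\}.$$
The set $A_{\omega_1}=X\cap(W\times\{*\})$ is closed in $X$ and is the topological sum of the orbits $A_{\{\alpha\}}$. So every $A_S$ is closed and invariant.

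### 3.3. Invariant pseudometrics collapse

**Proposition 3.3.** *For every continuous invariant pseudometric $D$ on $X$ there is $\gamma<\omega_1$ such that*
$$D(a_\alpha(u),a_{\alpha'}(u'))=0\qquad\text{for all }\alpha,\alpha'>\gamma\text{ and all }u,u'\in\Gamma .$$

*Proof.* **Step 1.** For each $\varepsilon>0$ there are compact sets $K(\alpha,\varepsilon)$ and $K'(\beta,\varepsilon)$ in $\Gamma$ such that every point $p=p_{\alpha\beta}(u,v)$ of $X$ satisfies
$$u^{-1}v\notin K(\alpha,\varepsilon)\ \Longrightarrow\ D(a_\alpha(u),p)<\varepsilon, \tag{4}$$
$$u^{-1}v\notin K'(\beta,\varepsilon)\ \Longrightarrow\ D(b_\beta(v),p)<\varepsilon. \tag{5}$$
It is essential that $K(\alpha,\varepsilon)$ does not depend on $\beta$ and that $K'(\beta,\varepsilon)$ does not depend on $\alpha$.

By continuity of $D$ and Lemma 3.1, there is a compact $C$ such that $X\cap(\{(\alpha,1)\}\times N(C))$ lies in the open $D$-ball of radius $\varepsilon$ about $a_\alpha(1)$. Since $p=u\cdot p_{\alpha\beta}(1,u^{-1}v)$, invariance gives (4) with $K(\alpha,\varepsilon)=C$.

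Likewise, some set $X\cap(N(C')\times\{(\beta,1)\})$ lies in the open $D$-ball of radius $\varepsilon$ about $b_\beta(1)$. Since $p=v\cdot p_{\alpha\beta}(v^{-1}u,1)$, we get (5) with $K'(\beta,\varepsilon)=(C')^{-1}$.

**Step 2.** Suppose the proposition fails. By recursion on $i<\omega_1$ choose points
$$x_i=a_{\alpha_i}(u_i),\qquad x_i'=a_{\alpha_i'}(u_i')$$
with $D(x_i,x'_i)>0$, such that $\alpha_i$ and $\alpha_i'$ exceed all labels chosen at earlier stages. The maps $i\mapsto\alpha_i$ and $i\mapsto\alpha_i'$ are then injective.

There is $\varepsilon>0$ with $D(x_i,x_i')>4\varepsilon$ for uncountably many $i$. Among these indices we can find a countably infinite set $I$ and an integer $m$ such that
$$\{u_i,u_i'\}\cup K(\alpha_i,\varepsilon)\cup K(\alpha_i',\varepsilon)\subset C_m\qquad\text{for all }i\in I.$$
Choose $\beta<\omega_1$ greater than all $\alpha_i,\alpha'_i$ with $i\in I$. Increase $m$ so that also $K'(\beta,\varepsilon)\subset C_m$.

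**Step 3.** Since $\Gamma$ is not compact, there is $v\notin C_mC_m$. Choose $n$ with $C_m^{-1}v\subset C_n$. Then
$$u^{-1}v\in C_n\setminus C_m\qquad\text{for all }u\in C_m. \tag{6}$$
Because $r_\beta$ is injective, all but finitely many $i\in I$ satisfy $r_\beta(\alpha_i)\ge n$ and $r_\beta(\alpha_i')\ge n$. Fix such an $i$.

By (3) and (6), both $p_{\alpha_i\beta}(u_i,v)$ and $p_{\alpha_i'\beta}(u'_i,v)$ belong to $X$. By (6), the implications (4) and (5) apply to both points. Hence
$$D(x_i,b_\beta(v))<2\varepsilon\qquad\text{and}\qquad D(x_i',b_\beta(v))<2\varepsilon .$$
This contradicts $D(x_i,x_i')>4\varepsilon$. ∎

Lemma 3.2 and Proposition 3.3 already disprove Conjecture 2, without using any cited theorem.

## 4. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** Choose an open, $\sigma$-compact, noncompact subgroup $H\le G$, as follows. If $G$ is $\sigma$-compact, take $H=G$. Otherwise, a compact neighbourhood of the identity generates an open $\sigma$-compact subgroup $H_0$ of uncountable index. Let $H$ be generated by $H_0$ and a sequence of elements from distinct cosets of $H_0$.

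By the Kakutani–Kodaira theorem [KK], the $\sigma$-compact locally compact group $H$ has a compact normal subgroup $N$ such that $\Gamma=H/N$ is second countable. If $G$ is metrizable, take $N$ trivial. The group $\Gamma$ is noncompact.

Let $X$ be the $\Gamma$-space of Section 3. Preimages of compact sets under $H\to\Gamma$ are compact, so $X$ is a proper $H$-space. Put
$$Y=(G\times_HX)\times\kappa,$$
where $\kappa$ is discrete and carries the trivial action. A compact set meets only finitely many cosets of $H$, so $[G:H]\le\kappa$. Thus $Y$ is a topological sum of $\kappa$ copies of $X$, and is completely metrizable of weight $\kappa$. By Lemma 2.3 it is a proper $G$-space, and the action is free if $G$ is metrizable.

Let $E=L(Y)$. It has weight $\kappa$, so it is homeomorphic to $\ell_2(\kappa)$ by Theorem 2.1. By Proposition 2.2, $G$ acts continuously and properly on $E$, and freely if $G$ is metrizable. We identify $X$ with $X\times\{0\}\subset Y\subset E$.

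A continuous $G$-invariant pseudometric on $E$ restricts to a continuous $\Gamma$-invariant pseudometric on $X$. By Proposition 3.3 it is not a metric. This proves assertion 1.

For assertion 2, partition $\omega_1$ into two uncountable sets $S$ and $S'$. The invariant sets $GA_S$ and $GA_{S'}$ are disjoint. They are closed in $Y$, since they meet each summand in a closed set, and so they are closed in $E$.

If $E/G$ were normal, Urysohn's lemma would give a continuous invariant function $F:E\to[0,1]$ equal to $0$ on $A_S$ and to $1$ on $A_{S'}$. The pseudometric $|F(x)-F(y)|$ would contradict Proposition 3.3.

For assertion 3, let $\varphi:E\to M$ be continuous and equivariant. Apply Proposition 3.3 to $d_M(\varphi(x),\varphi(y))$. For large $\alpha$, the map $\varphi$ is constant on the $H$-orbit $A_{\{\alpha\}}$, so its value there is fixed by $H$. A subgroup containing $H$ is open and noncompact, and $H=G$ when $G$ is $\sigma$-compact. ∎

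**Proof of Corollary B.** The equivalence $1\Leftrightarrow2$ is the criterion of [AN], and $1\Rightarrow3$ is trivial.

$4\Rightarrow1$. If $G$ is compact and $d$ is a bounded compatible metric, then $\sup_{g}d(gx,gy)$ is compatible and invariant. If $\kappa=\aleph_0$, the orbit space is Tychonoff, and it is second countable because the orbit map is open. So it is metrizable, and [AN] applies.

$3\Rightarrow4$. Let $x$ be a point of a proper $G$-space of weight at most $\kappa$. This space is covered by at most $\kappa$ open sets $V$ thin relative to $\{x\}$. The corresponding sets $\langle\{x\},V\rangle$ cover $G$, so $G$ is a union of at most $\kappa$ compact sets. If $G$ is noncompact and $\kappa$ is uncountable, Theorem A shows that 3 fails. ∎

### Further consequences

**Flows.** A flow is *dispersive* if any two points have neighbourhoods thin relative to each other. It is *parallelizable* if it is isomorphic to the translation flow on some product $\mathbb R\times S$. For $G=\mathbb R$, Theorem A gives a dispersive flow on $\ell_2(\aleph_1)$, with Tychonoff orbit space, that is not parallelizable. Indeed, by assertion 3 it has no continuous equivariant map to $\mathbb R$.

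**Global slices.** Let $G$ be a noncompact connected Lie group with maximal compact subgroup $K$. Abels [Ab] proved that every proper $G$-space with paracompact orbit space has a continuous equivariant map to $G/K$. The space $G/K$ has an invariant Riemannian metric and no fixed point, so $E$ has no such map. Hence paracompactness of the orbit space cannot be replaced by metrizability of the space itself.

**Coverings.** For $G=\mathbb Z$ the map $E\to E/G$ is a covering. So there is a non-normal Tychonoff space, locally homeomorphic to $\ell_2(\aleph_1)$, whose universal cover is $\ell_2(\aleph_1)$ with infinite cyclic deck group.

**Extension of invariant metrics.** For compact $G$, compatible invariant metrics extend from closed invariant subsets of metrizable $G$-spaces [BB, Theorem 3]. For noncompact second countable $G$, the closed invariant set $A_{\omega_1}\subset E$ is a topological sum of copies of $G$, so it has a bounded compatible invariant metric. By Proposition 3.3, no metric on this set extends to a continuous invariant pseudometric on $E$.

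## 5. Proof of Theorem C

Let $G$ be metrizable, locally compact and not $\sigma$-compact. Every open $\sigma$-compact subgroup of $G$ is second countable and has uncountable index.

**A chain of subgroups.** We build open $\sigma$-compact subgroups $H_\alpha$, $\alpha<\omega_1$, starting from any such subgroup $H_0$. Given $H_\alpha$, choose elements $c_{\alpha,n}$, $n\in\omega$, in pairwise distinct left cosets of $H_\alpha$. Let $H_{\alpha+1}$ be generated by $H_\alpha$ and these elements. Take unions at limit ordinals.

The subgroup $H=\bigcup_\alpha H_\alpha$ is open. By Lemma 2.3 it suffices to construct the action for $H$.

**The orbit space.** Let $(B_\alpha)_{\alpha<\omega_1}$ be infinite subsets of $\omega$ with pairwise finite intersections. Let $\Psi=\omega\sqcup\{q_\alpha:\alpha<\omega_1\}$ be the associated Mrówka–Isbell space [M]. The points of $\omega$ are isolated, and each $S_\alpha=B_\alpha\cup\{q_\alpha\}$ is a clopen convergent sequence with limit $q_\alpha$.

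The space $\Psi$ is locally compact and Hausdorff. It is separable and not Lindelöf, so it is not paracompact.

**The action.** Let $T$ be the set $H\times\Psi$, with $H$ acting by left multiplication on the first factor. Let $\varphi_n:H\times\{n\}\to T$ be the inclusion. Define $\varphi_\alpha^*:H\times S_\alpha\to T$ by
$$\varphi_\alpha^*(g,q_\alpha)=(g,q_\alpha),\qquad \varphi_\alpha^*(g,n)=(gc_{\alpha,n},n)\quad(n\in B_\alpha).$$
These charts are equivariant injections, and their domains carry the product topology. Distinct charts overlap in unions of sets $H\times\{n\}$. These sets are open in both domains, and on each of them the transition map is a right translation. Hence there is a unique topology on $T$ for which all charts are open embeddings.

With this topology, $T\to\Psi$ is a locally trivial principal $H$-bundle. So $T$ is locally compact and Hausdorff, the action is continuous and free, and $T/H=\Psi$.

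The image of each chart is a clopen invariant set of the form $H\times S$ with the translation action. For relatively compact open $O\subset H$, the image of $O\times S$ is therefore small in $T$. So the action is proper.

**Metrizability.** For $\xi<\omega_1$ put
$$T_\xi=H_\xi\times\big(\omega\cup\{q_\alpha:\alpha<\xi\}\big).$$
Since $c_{\alpha,n}\in H_\xi$ for $\alpha<\xi$, the set $T_\xi$ is the union of the sets $\varphi_n(H_\xi\times\{n\})$, $n\in\omega$, and $\varphi_\alpha^*(H_\xi\times S_\alpha)$, $\alpha<\xi$. So $T_\xi$ is open and second countable. Being regular, it is metrizable.

We check in each chart that $T_\xi$ is closed. Its preimage under $\varphi_n$ is $H_\xi\times\{n\}$. For $\alpha<\xi$, its preimage under $\varphi_\alpha^*$ is $H_\xi\times S_\alpha$. Both are closed. For $\alpha\ge\xi$, its preimage under $\varphi^*_\alpha$ is
$$\bigcup_{n\in B_\alpha}\big(H_\xi c_{\alpha,n}^{-1}\big)\times\{n\}.$$
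Since $H_\xi\subset H_\alpha$, the right cosets $H_\xi c_{\alpha,n}^{-1}$ are pairwise distinct. Distinct cosets of an open subgroup form a discrete family, so this union is closed.

Thus $(T_\xi)_{\xi<\omega_1}$ is an increasing chain of clopen metrizable sets that covers $T$. For limit $\eta$ we have $T_\eta=\bigcup_{\xi<\eta}T_\xi$. Therefore $T$ is the topological sum of $T_0$ and the sets $T_{\xi+1}\setminus T_\xi$, and so it is metrizable. ∎
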